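# Primordial Black Holes from Phase Transitions with Delayed Reheating: Abundance from Exact Nucleation Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the abundance of primordial black holes (PBHs) formed in the matter era after a supercooled first-order phase transition directly from Poisson bubble nucleation. Existing estimates need a fitted overdensity distribution and an assumed Gaussian tidal field. We keep their linear two-fluid description and the Zel'dovich and hoop criteria, and remove both statistical inputs. For large $\beta/H$ we find two regimes. If the collapse threshold is much less than $(\beta/H)^{3/14}$ standard deviations, the abundance has a closed form, prefactor included. Far above this value, the cheapest route to collapse is three early bubbles in orthogonal directions. Then $\ln\beta_{\rm PBH}\simeq-6.7\,(\beta/H)(\Gamma_\phi/H_*)^{1/6}$ at the horizon scale, where $\Gamma_\phi$ is the reheating rate. The doubly exponential tail used so far is absent, and the factorization into overdensity and tidal field gives the wrong exponent. For slow transitions with any fixed $\beta/H\ge1$, the abundance at a fixed small threshold falls as $M^{-\beta/H}$ at large mass.

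## 1 Introduction

PBHs are a long-standing dark matter candidate [1]. A supercooled first-order phase transition (FOPT) may produce them, because regions that convert late become overdense [2, 3]. Ref. [4] found that these overdensities are too small to collapse during radiation domination once a consistent gauge is used. That case has since been reconsidered with the bubble walls included [5].

Ai and Xie [6] observed that slow reheating leads to early matter domination (EMD), in which small overdensities can also collapse. Banerjee [7] developed this into a peak-theory calculation and found an abundance that is extremely sensitive to the reheating rate. Collapse in EMD depends on the whole deformation tensor, whose distribution neither work had. Both fit the sampled overdensity distribution with a doubly exponential tail and take the remaining variables to be Gaussian. Ref. [7] also introduces an effective power spectrum. Both leave the removal of the Gaussian assumption to future simulations.

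In this article we obtain the statistics of the tensor analytically. The main results are Theorems 1 and 2. They are asymptotic, and the limits are stated in each case.

Several ingredients come from earlier work. Low-order correlators of the transition time were computed in Refs. [8, 9]. The power-law population of old bubbles is discussed in Refs. [9, 10]. The collapse criterion and the Gaussian law $0.0556\,\sigma^5$ are due to Harada et al. [11]. That a few large terms can dominate a rare event is a familiar principle in probability [12]. Ref. [13] considered black holes from collisions of several bubbles, which is a different mechanism.

Sec. 2 solves for the curvature perturbation. Sec. 3 gives the collapse criterion and the statistical tools, and Sec. 4 proves the abundance formulas. Sec. 5 discusses the parameter dependence, and Sec. 6 concludes.

## 2 Outline of the setup

Below, $c$ and $C$ are positive constants, and $f\asymp g$ means $cg\le f\le Cg$.

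### 2.1 Supercooled FOPTs

We set the Hubble rate $H_v$ of the false vacuum to one and write $b=\beta/H_v\ge1$. The time origin is chosen so that the nucleation rate is
$$\Gamma(t)=\frac{b^4}{8\pi}e^{bt},$$
with $a=1$ and conformal time $\eta=0$ at $t=0$. Nucleation events $(\eta_i,\mathbf x_i)$ form a Poisson process of intensity $\Gamma a^4$, and walls move at the speed of light. A point converts at
$$\eta_{\mathbf x}=\min_i\,(\eta_i+|\mathbf x-\mathbf x_i|),\tag{2.1}$$
which corresponds to cosmic time $t_{\mathbf x}$. The mean false-vacuum fraction is $\bar F=e^{-I}$, with
$$I(t)=\frac{4\pi}{3}\int_{-\infty}^t dt'\,\Gamma(t')\Big[\int_{t'}^t\frac{a(t')}{a(t'')}dt''\Big]^3 .$$
As in Refs. [6, 7], the vacuum energy $\Delta V\bar F$ turns into pressureless matter of density $\rho_m$.

Since $0\le H\le1$, the bracket lies between $1-e^{-(t-t')}$ and $t-t'$. Therefore
$$\frac{b^3\,e^{bt}}{(b+1)(b+2)(b+3)}\le I(t)\le e^{bt}.\tag{2.2}$$
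It follows that $m\equiv\langle a(t_{\mathbf x})^3\rangle=1+O(1/b)$. It also follows that $\langle a(t_{\mathbf x})^b\rangle$ and each moment of $b[a(t_{\mathbf x})^3-1]$ are bounded uniformly in $b$.

Next, $\rho_m\le\Delta V(1-\bar F)$ gives $0\le-\dot H\le\frac32\min(1,e^{bt})$. Hence $0\le\ln a-t\le 3/(2b^2)$ for $t\le0$. A bubble born at $\eta=-r<0$ has radius $r$ at $t=0$. The number density of such bubbles per unit $r$, and the growth of $a^3$ at small $|\eta|$, obey
$$n(r)\asymp b^4(1+r)^{-b-4},\qquad \frac{d}{d\eta}\frac{a^3}{3}=1+O(|\eta|+1/b).\tag{2.3}$$
For $b\to\infty$, the percolation quantities $H_*$ and $k_{\max}$ of Ref. [7] tend to one in these units.

### 2.2 Density perturbations

We use the linear model of Refs. [4, 6, 7]. There is no anisotropic stress and no initial perturbation. On flat slices the vacuum fraction is that of bubbles growing on the background, so $\delta F=\Theta(t_{\mathbf x}-t)-\bar F$. For pressureless matter this model can be solved in real space.

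**Proposition 1.** *For any $b$, and with no expansion in gradients, the final comoving curvature perturbation is*
$$\zeta(\mathbf x)=\frac13\Big[\frac{a(t_{\mathbf x})^3}{m}-1\Big].\tag{2.4}$$

*Proof.* Write the spatial metric on comoving slices as $a^2(1+2\mathcal R)\delta_{ij}$. The momentum constraint and the Euler equation give $\dot{\mathcal R}=-H\delta p_{\rm com}/(\rho+p)$ on all scales [14]. Comoving and flat slices differ by the time shift $\mathcal R/H$, so $\delta p_{\rm com}=-\Delta V\delta F+\dot p\,\mathcal R/H$. Here $\rho+p=\rho_m$, and energy conservation reads $d(a^3\rho_m)/dt=a^3\dot p$. The terms in $\dot p$ cancel, leaving
$$\frac{d}{dt}(a^3\rho_m\mathcal R)=\Delta V\,a^3H\,\delta F .$$
The right side integrates to $\Delta V[a(t_{\mathbf x})^3-m]/3$, while $a^3\rho_m\to m\Delta V$. ∎

For large $b$ this reduces to the $\delta N$ relation $\zeta=H\delta t$ of Ref. [8]. It also fixes the two-point function, so no effective spectrum is needed:
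$$\langle\zeta(0)\zeta(\mathbf x)\rangle=\frac1{m^2}\int dt_1dt_2\,(a^3H\bar F)_{t_1}(a^3H\bar F)_{t_2}\,(e^{J}-1).\tag{2.5}$$
Here $J$ is the mean number of nucleations in the intersection of the past light cones of $(t_1,0)$ and $(t_2,\mathbf x)$.

### 2.3 Delayed reheating

After the transition $H^2=m/a^3$, and a mode $k$ enters the horizon at $H_k=k^3/m$. EMD ends when $H$ equals the decay rate $\Gamma_\phi$. The growth available to the mode is therefore $a_{\rm reh}/a_k=(H_k/\Gamma_\phi)^{2/3}$.

## 3 PBH creation in EMD

### 3.1 Collapse criterion

Consider a Lagrangian ball of radius $1/k$, whose mass is $M\propto k^{-3}$. We smooth with a Gaussian window of the same volume:
$$W(\mathbf y)=(2\pi)^{-3/2}e^{-y^2/2},\qquad \mathbf y=\mathbf x/R,\qquad R=\frac1{\chi k},\qquad\chi=(9\pi/2)^{1/6}.$$
The growing mode is $\delta=-\frac25\nabla^2\zeta/(aH)^2$. Normalized at horizon entry, the deformation tensor is thus
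$$D=\int d^3y\,K(\mathbf y)\,\zeta(R\mathbf y),\qquad K_{ij}=-\frac{2\chi^2}5\partial_i\partial_jW=\frac{2\chi^2}{5}(\delta_{ij}-y_iy_j)W.\tag{3.1}$$
Let its eigenvalues be $d_1\ge d_2\ge d_3$. We write $\delta={\rm tr}D$ and $\sigma^2=\langle\delta^2\rangle$.

In the Zel'dovich approximation a pancake forms at $a=a_k/d_1$. This precedes reheating if $d_1\ge d_c$, where
$$\delta_c\equiv3d_c=3(\Gamma_\phi/H_k)^{2/3}.\tag{3.2}$$
Unlike the fitted threshold of Ref. [7], this kinematic threshold does not involve $\sigma$.

Let $\Pi(D)$ be the perimeter of the ellipse with semi-axes $d_1-d_2$ and $d_1-d_3$. The hoop condition of Ref. [11] is $\Pi\le2\pi d_1^2$. We define the collapse fraction as
$$\beta_{\rm PBH}=\mathbb P\big(d_c\le d_1\le1/\pi,\ \ \Pi(D)\le2\pi d_1^2\big).\tag{3.3}$$
The upper limit on $d_1$ keeps the amplitude in the perturbative range. Since $4(d_1-d_3)\le\Pi\le2\pi(d_1-d_3)$, we have two implications:

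- **(N)** Collapse requires $D\ge d_c(1-\pi d_c/2)\,\mathbf 1$.
- **(S)** Collapse occurs if $d_c\le d_1\le1/\pi$ and $d_1-d_3\le d_1^2$.

The kernel ${\rm tr}K$ integrates to zero and is negative for $y^2>3$. An early bubble there *raises* $\delta$. This effect is lost when the Fourier amplitude of $\delta F$ is replaced by its average over a ball, as in Refs. [4, 6, 7].

### 3.2 Statistics of the deformation tensor

In this subsection $k$ is fixed and $b\to\infty$. Put $\ell=(\ln b)^2$. The symbol $O^*$ denotes a bound up to powers of $\ln b$. A quantity is *negligible* if it is $O(b^{-p})$ for every $p$.

#### Core and early bubbles

Call a bubble *core* if $|\eta_i|\le\ell/b$. Call it *early* if $\eta_i<-\ell/b$ and it reaches the ball $\Lambda=\{|\mathbf x|\le\ell R\}$ before $\eta=\ell/b$. The two populations are independent.

Let $\eta^e_{\mathbf x}$ be the first arrival time of an early bubble. Let $\eta^c_{\mathbf x}$ be that of a core bubble, capped at $\ell/b$. It depends only on bubbles within $2\ell/b$ of $\mathbf x$. Define
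$$D^c=\int_\Lambda\frac{d^3x}{R^3}K\,\frac{a(\eta^c_{\mathbf x})^3-\langle a(\eta^c_{\mathbf x})^3\rangle}{3m},\qquad D^e=-\int_\Lambda\frac{d^3x}{R^3}K\,g,\qquad g=\frac{[a(\eta^c_{\mathbf x})^3-a(\eta^e_{\mathbf x})^3]_+}{3m}.$$
Finally, let $S=\sum b\ln(1+r_i)$, summed over early bubbles.

**Lemma 1.**

*(a) Outside an event of probability $O(b^{-b/3})$, $D=D^c+D^e$ up to a negligible error.*

*(b) For each fixed $\epsilon\in(0,1)$, $\langle e^{(1-\epsilon)S}\,1_{S>0}\rangle$ is negligible.*

*(c) Assign each point to the early bubble that reaches it first. Then bubble $i$ carries a weight*
$$V_i=\int g\,d^3x\le(1+o(1))\frac\pi3(r_i+\ell/b)^4,$$
*supported within $2r_i$ of $\mathbf x_i$. Equality holds asymptotically for an isolated bubble inside $\Lambda$ with $\ell/b\ll r_i\ll1$. In particular, $\|D^e\|\le C(S/b)^4$ when $S\le b$.*

*Proof.* (a) Cover $\Lambda$ with cubes of side $\ell/4b$. Each contains a nucleation with $\ell/4\le b\eta\le\ell/2$, except with probability $\exp(-ce^{\ell/4})$. If all do, the cap is never reached, and $\eta_{\mathbf x}=\min(\eta^c_{\mathbf x},\eta^e_{\mathbf x})$ on $\Lambda$.

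Outside $\Lambda$ we have $|K|\le Ce^{-\ell^2/4}e^{-y^2/8}$. By the Jensen and Markov inequalities, the average of $a(t_{\mathbf x})^3$ with weight $e^{-y^2/8}$ exceeds $b$ with probability at most $b^{-b/3}\langle a^b\rangle$. Subtracting the mean has a negligible effect because $\int K=0$.

(b) By (2.3), the values $s=b\ln(1+r_i)$ form a Poisson process on $s\ge\ell/2$ with intensity at most $C\ell^3b^3e^{-s}$. So $\mathbb P(S>0)$ is negligible. So is $\ln\langle e^{(1-\epsilon)S}\rangle\le C\ell^3b^3e^{-\epsilon\ell/2}/\epsilon$.

(c) Use $|\eta^c_{\mathbf x}|\le\ell/b$, the slope $d(a^3/3)/d\eta=a^4H$ from (2.3), and $\int(r-|\mathbf x|)_+d^3x=\pi r^4/3$. The slope is at most $1+o(1)$ for all $\eta\le\ell/b$. ∎

#### Variance

**Lemma 2.** *The variance satisfies*
$$\sigma^2\simeq\frac{3\chi^7P_0}{5(4\pi)^{3/2}}\,\frac{k^3}{b^5},\qquad 1371<P_0<1390,\tag{3.4}$$
*so that $\sigma\simeq20.2\,k^{3/2}b^{-5/2}$. The covariances of $D$ and $D^c$ differ negligibly.*

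*Proof.* The last claim follows from Lemma 1(a,b), the bounded fourth moments and the Cauchy–Schwarz inequality.

Now replace $\ell$ by any $L\in[1,\ell]$. By (2.2) and (2.3), this truncation changes $\eta_{\mathbf x}$ with probability at most $Ce^{-cL}$. Points at distance $s/b$ become independent when $L=s/5$. Hence $b^2$ times the covariance of the core field is bounded by $Ce^{-cs}$, and it vanishes for $s>4\ell$. By dominated convergence we may use the flat-space limit of (2.5).

In that limit, with times in units of $1/b$, the joint survival probability is $\exp(-e^{(t_1+t_2)/2}\,\mathcal I)$. With $\tau=t_1-t_2$, one has $\mathcal I=e^{|\tau|/2}$ for $|\tau|\ge s$. For $|\tau|<s$, Ref. [15] gives
$$\mathcal I=2\cosh\frac\tau2\,(1-X),\qquad X=\frac{(s^2+4s-\tau^2)\,e^{-s/2}}{8s\cosh(\tau/2)}\in[0,\tfrac12].$$
Integrating over $(t_1+t_2)/2$, the covariance integrated over space is $P_0/b^5$, with
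$$P_0=4\pi\int_0^\infty s^2ds\int d\tau\,\ln\frac{2\cosh(\tau/2)}{\mathcal I}.$$
The region $|\tau|>s$ contributes $15\pi\zeta_{\rm R}(5)\approx48.9$, where $\zeta_{\rm R}$ is Riemann's zeta function. In the rest we use $X+X^2/2\le-\ln(1-X)\le X+0.78X^2$. The integrals of $X$ and $X^2$ are
$$32\pi\Big[\tfrac32\zeta_{\rm R}(3)+\tfrac{5\pi^2}{12}+10\ln2\Big]\approx1291.5,\qquad\frac\pi2\int_0^\infty\frac{104+104\tau+40\tau^2}{(e^\tau+1)^2}\,d\tau\approx62.6 .$$
Finally $\sigma^2\simeq P_0b^{-5}R^{-3}\int({\rm tr}K)^2d^3y$, and $\int(\nabla^2W)^2d^3y=\frac{15}4(4\pi)^{-3/2}$. ∎

For comparison, the numerical integration of Ref. [9] corresponds to $P_0\approx1.37\times10^3$.

#### Joint distribution

The hoop condition selects a very thin set of tensors, so a central limit theorem is not enough. We need the probability density itself.

Regard $Z=D^c/\sigma$ as a vector in $\mathbb R^6$, with inner product ${\rm tr}(AB)$. Let $\Sigma$ be the covariance of $D/\sigma$. By isotropy, the Gaussian density with this covariance is Doroshkevich's [16]:
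$$p_0(z)\,dz=\frac{e^{-\nu^2/2}}{\sqrt{2\pi}}\,d\nu\;\Big(\frac{15}{4\pi}\Big)^{5/2}e^{-\frac{15}4{\rm tr}\hat z^2}\,d^5\hat z,$$
where $\nu={\rm tr}z$ and $\hat z$ is the traceless part.

**Lemma 3.**

*(a) For complex $|\xi|\le2b^{5/4}$,*
$$\ln\langle e^{\xi\cdot Z}\rangle=\tfrac12\,\xi\cdot\Sigma\xi+O^*(|\xi|^3b^{-3/2})+\text{negligible}.$$
*Consequently $\mathbb P(|Z|\ge x)\le C\exp[-c\min(x^2,b^{5/2})]$.*

*(b) Let $\tilde Z=Z+b^{-10}G$, with $G$ an independent standard Gaussian vector. Then $\tilde Z$ has density $(1+o(1))\,p_0(z)$, uniformly for $|z|\le b^{2/9}$.*

*Proof.* (a) We use the following bound from Ref. [17, Sec. 9]. A sum of $N$ variables bounded by $A$, with a dependency graph of maximal degree $q$, has cumulants
$$|\kappa_j|\le2^{j-1}j^{j-2}N(q+1)^{j-1}A^j .$$
Dividing $\Lambda$ into cubes of side $\ell/b$ gives $N=O^*(b^3)$, $A=O^*(b^{-3/2})$ and $q=O(1)$. Polarization extends the bound to complex $\xi$ at the cost of a factor $C^j$. Summing over $j\ge3$ gives the expansion, and Chernoff's bound gives the tail estimate.

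(b) We first show that for real $|h|\le b^{1/4}$ and real $|\theta|\ge b^{5/4}$,
$$|\langle e^{(h+i\theta)\cdot Z}\rangle|\le e^{-b^2}\langle e^{h\cdot Z}\rangle.\tag{3.5}$$
Place balls of radius $5\ell/b$ on a lattice of spacing $20\ell/b$ inside $|\mathbf x|\le2R$. Condition on all core bubbles outside these balls. Then $Z$ is a constant plus independent terms $Z_j=O^*(b^{-3/2})$, each coming from the points within $7\ell/b$ of a lattice site.

The six components of $K$ are linearly independent functions. By compactness, at least $c(b/\ell)^3$ of these neighbourhoods satisfy $|\theta\cdot K|\ge c|\theta|$ throughout. Fix one of them, and consider the event that:

- exactly one bubble nucleates within $1/b$ of the site with $-2\le b\eta\le-1$;
- no other core bubble comes within $2/b$ of the site before $\eta=2/b$.

This event involves only bubbles inside the ball, with bounded mean number. Its conditional probability is at least $c$.

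On this event, condition on everything except the nucleation time of the selected bubble. That time has density at most $Cb$ on an interval of length $1/b$. The points that this bubble reaches first fill a volume between $cb^{-3}$ and $O^*(b^{-3})$. So $\theta\cdot Z_j$ is monotone in the nucleation time, with slope between $c|\theta|b^{-1/2}$ and $O^*(|\theta|b^{-1/2})$ in modulus.

Modulo $2\pi$, the density of $\theta\cdot Z_j$ is therefore $O^*(1+b^{3/2}/|\theta|)=O^*(b^{1/4})$. A phase $\varphi$ with density at most $f$ on the circle obeys $|\langle e^{i\varphi}\rangle|\le1-c/f^2$. The weight $e^{h\cdot Z_j}$ lies in $[\frac12,2]$ and changes only the constants. Multiplying over the sites gives a factor $\exp(-b^{5/2}/\ell^{C})$, which proves (3.5).

The density of $\tilde Z$ is
$$(2\pi)^{-6}\int d^6\theta\;e^{-(h+i\theta)\cdot z}\,\langle e^{(h+i\theta)\cdot\tilde Z}\rangle .$$
Choose $h=\Sigma^{-1}z$. For $|\theta|\le b^{5/4}$, part (a) gives the integrand
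$$\exp\big[-\tfrac12z\cdot\Sigma^{-1}z-\tfrac12\theta\cdot\Sigma\theta+o(1+|\theta|^2)\big].$$
By (3.5), the remaining frequencies give a relative contribution $O(b^{60}e^{-b^2})$. ∎

#### Optimal arrangement of early bubbles

A bubble of weight $V$ costs a factor of about $e^{-br}$ in probability, with $r\propto V^{1/4}$. The next lemma finds the cheapest way to satisfy (N).

**Lemma 4.** *Suppose that finitely many $v_i>0$ and $\mathbf y_i\in\mathbb R^3$ satisfy*
$$\sum_iv_i\,e^{-y_i^2/2}(\mathbf y_i\mathbf y_i^T-\mathbf 1)\ge2e^{-5/2}\,\mathbf 1 .$$
*Then $\sum_iv_i^{1/4}\ge3$. Equality holds only for three terms with $v_i=1$, $y_i^2=5$ and mutually orthogonal $\mathbf y_i$.*

*Proof.* Define
$$T=2e^{-5/2}+\sum_i v_ie^{-y_i^2/2},\qquad w_i=\frac{v_ie^{-y_i^2/2}}T,\qquad w=\frac13\sum_i w_i .$$
Then $T=2e^{-5/2}/(1-3w)$, and the hypothesis reads $\sum w_i\mathbf y_i\mathbf y_i^T\ge\mathbf 1$.

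We claim that $\sum\min(1,w_iy_i^2)\ge3$. Suppose that $j$ of the numbers $w_iy_i^2$ exceed one. If $j\ge3$ the claim is clear. Otherwise take the trace over a $(3-j)$-dimensional subspace orthogonal to those $\mathbf y_i$. We can therefore choose $0\le p_i\le\min(1,w_iy_i^2)$ with $\sum p_i=3$.

Let $f(s)=se^{1/(2s)}$ for $s\le\frac12$, continued as a constant beyond its minimum at $s=\frac12$. This function is non-increasing and log-convex, so $f^{1/4}$ is convex. For $p_i>0$,
$$v_i=Tw_ie^{y_i^2/2}\ge Tp_i\,f(w_i/p_i).$$
Using $p_i^{1/4}\ge p_i$ and Jensen's inequality,
$$\sum_i v_i^{1/4}\ge3\,[Tf(w)]^{1/4}=3\Big[\frac{2e^{-5/2}\,w\,e^{1/(2w)}}{1-3w}\Big]^{1/4}.$$
The logarithmic derivative of the bracket is $(5w-1)/[2w^2(1-3w)]$. Its minimum is at $w=1/5$, where it equals one.

Equality forces three terms with $p_i=1$, $w_i=1/5$ and $y_i^2=5$. Then $\sum\mathbf y_i\mathbf y_i^T/5\ge\mathbf 1$ has trace three, so the vectors are orthogonal. ∎

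## 4 Initial PBH abundance

### 4.1 Fixed scale and large $\beta/H$

Let $Q$ be the regularized upper incomplete gamma function. Let $\Omega_5$ be the volume of the set of traceless tensors with $\Pi\le2\pi$. Define
$$A_0=\frac{945}{2\cdot3^{10}}\Big(\frac{15}{4\pi}\Big)^{5/2}\Omega_5\approx0.0556,\qquad r_c=\Big(\frac{5e^{5/2}\,\delta_c}{3\chi^2k^3}\Big)^{1/4}.$$
The numerical value of $A_0$ is that of Ref. [11].

**Theorem 1.** *Fix $0<k\le1$. Let $b\to\infty$ and $\delta_c\to0$, and put $\nu_c=\delta_c/\sigma$.*

*(i) If $\nu_c\ll b^{3/14}$, then*
$$\beta_{\rm PBH}=(1+o(1))\,A_0\,\sigma^5\,Q\big(\tfrac{11}2,\tfrac12\nu_c^2\big).\tag{4.1}$$

*(ii) If $\nu_c\gg b^{3/14}$, then*
$$\ln\beta_{\rm PBH}=-(3+o(1))\,b\,r_c,\qquad\ln\mathbb P(\delta\ge\delta_c)=-(3^{1/4}+o(1))\,b\,r_c.\tag{4.2}$$

The exceptional event of Lemma 1(a) is far less likely than any of these probabilities, so we discard it.

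*Proof of (i).* First suppose $S=0$. This event is independent of $\tilde Z$ and has probability $1-o(1)$. On it, $D/\sigma=\tilde Z+O(b^{-9})$, except with probability $e^{-cb^2}$. The region $|z|>b^{2/9}$ has probability $O(e^{-cb^{4/9}})$. It can be dropped because $4/9>3/7$.

In the remaining region, the hoop condition forces $|\hat z|\le C\sigma\nu^2$. It becomes
$$\Pi(\hat z)\le2\pi\sigma(\nu/3)^2\,(1+o(1)).$$
At fixed $\nu$ this set has volume $\Omega_5(\sigma\nu^2/9)^5(1+o(1))$, and $e^{-\frac{15}4{\rm tr}\hat z^2}\to1$ on it. The displacement $O(b^{-9})$ is much smaller than its width when $\nu\ge1/b$, and smaller $\nu$ contribute $o(\sigma^5)$ in volume.

The time condition is $\nu\ge\nu_c+O(\sigma\nu_c^2)$. The shift is immaterial because $\sigma\nu_c^3\to0$. Lemma 3(b) then gives
$$\Omega_5\Big(\frac{15}{4\pi}\Big)^{5/2}\frac{\sigma^5}{3^{10}}\int_{\nu_c}^\infty\frac{d\nu}{\sqrt{2\pi}}\,\nu^{10}e^{-\nu^2/2},$$
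which is (4.1).

It remains to bound the contribution of $S>0$. The event $S>\nu_c^2$ has probability at most $e^{-\nu_c^2/2}\langle e^{S/2}1_{S>0}\rangle$. For $0<S\le\nu_c^2$, Lemma 1(c) gives
$$|{\rm tr}D^e|/\sigma\le CS^4b^{-3/2}\le CS\,\nu_c^6\,b^{-3/2}=o(S/\nu_c).$$
The last step is where $\nu_c\ll b^{3/14}$ enters. By (N), collapse then needs ${\rm tr}Z\ge\nu_c-o(S/\nu_c)$. Chernoff's bound and Lemma 3(a) limit the conditional probability of this to $Ce^{-\nu_c^2/2+S/2}$.

By Lemma 1(b), both contributions are $e^{-\nu_c^2/2}$ times a negligible factor. Since $Q(\frac{11}2,x)\ge e^{-x}$, they do not affect (4.1). ∎

*Proof of (ii).* We have $r_c\to0$ and $br_c\asymp b^{3/8}\nu_c^{1/4}$, so $\ell\ll br_c\ll\nu_c^2$. The weight $V_c=\pi r_c^4/3$ satisfies
$$\frac{2\chi^2}{5(2\pi)^{3/2}R^3}\,V_c\cdot2e^{-5/2}=d_c.\tag{4.3}$$

*Upper bound.* Fix a small $\epsilon>0$. By Lemmas 1(b) and 3(a), we may assume $S\le4br_c$ and $\|D^c\|\le\epsilon d_c$. Then $\sum r_i\le5r_c$, and (N) requires $D^e\ge(1-2\epsilon)d_c\mathbf 1$.

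Bubbles with $r_i\le\epsilon r_c$ have total weight $O(\epsilon^3V_c)$. The others have $V_i\le(1+o(1))\pi r_i^4/3$. Evaluating $K$ at the bubble centres changes $D^e$ by $O(r_cV_c)=o(d_c)$.

By (4.3), Lemma 4 applies with $v_i=(1+O(\epsilon))V_i/V_c$. It gives $\sum r_i\ge3r_c(1-C\epsilon)$, hence $S\ge3br_c(1-C\epsilon)$. By Lemma 1(b), this has probability at most $\exp[-3br_c(1-C'\epsilon)]$.

*Lower bound.* Fix a core configuration with $|Z|\le C$. Such configurations have probability at least $1/2$. For a small symmetric matrix $Y$, add three bubbles at $\mathbf y_j=\sqrt5\,\mathbf n_j$, where $\mathbf n_j$ is the unit vector along $(\mathbf 1+Y)\mathbf e_j$. Choose their radii so that
$$\frac\pi3r_j^4=(1+\epsilon)V_c\,|(\mathbf 1+Y)\mathbf e_j|^2 .$$
With $d=(1+\epsilon)d_c$, Lemma 1(c) and (4.3) give, uniformly in $Y$,
$$D^c+D^e=\frac d2\Big[5(\mathbf 1+Y)^2-{\rm tr}\big[(\mathbf 1+Y)^2\big]\,\mathbf 1\Big]+o(d).$$
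The leading term equals $d\,\mathbf 1$ at $Y=0$. Its derivative, $Y\mapsto d\,(5Y-{\rm tr}Y\,\mathbf 1)$, is invertible. The left side is continuous in $Y$. By Brouwer's theorem, for large $b$ it equals $d\,\mathbf 1$ exactly at some $|Y|\le\epsilon$.

The tensor $D^e$ is Lipschitz in the twelve bubble coordinates, with bounded constant. Also $d_c^2\gg b^{-5}$. By (S), every triple within $b^{-6}$ of this solution therefore collapses. By (2.3), the probability that the early bubbles form such a triple is at least
$$b^{-C}\exp[-3br_c(1+C\epsilon)].$$
Averaging over the core and letting $\epsilon\to0$ proves the first formula.

For the second formula, replace Lemma 4 by two elementary inequalities:
$$(y^2-3)e^{-y^2/2}\le2e^{-5/2},\qquad \sum V_i^{1/4}\ge\Big(\sum V_i\Big)^{1/4}.$$
The same argument then gives $\sum r_i\ge3^{1/4}r_c(1-C\epsilon)$. One bubble of weight $3(1+\epsilon)V_c$ at $y^2=5$ gives the matching lower bound. ∎

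In the crossover $\nu_c\asymp b^{3/14}$, monotonicity in $\delta_c$ gives $-\ln\beta_{\rm PBH}=b^{3/7+o(1)}$.

### 4.2 Slow transitions and large masses

The three-bubble mechanism does not need a fast transition.

**Theorem 2.** *There is a $\delta_0>0$ such that, for every fixed $b\ge1$ and fixed $0<\delta_c<\delta_0$,*
$$\beta_{\rm PBH}\asymp k^{3b}\propto M^{-b}\qquad(k\to0).\tag{4.4}$$

*Proof.* In this proof $O^*$ and "negligible" refer to $R\to\infty$. Cap $t_{\mathbf x}$ at $t_R$, where $e^{bt_R}=(\ln R)^2$, and restrict (3.1) to $|\mathbf x|\le R\ln R$. By (2.2) and Markov's inequality, this changes $D$ by $o(1)$, except with negligible probability.

Put $\lambda=b/[8(b+3)]$. Now call a bubble early if $r>R^{1-\lambda}$ and it reaches this region before the cap. By (2.3), the mean number of early bubbles is $O^*(R^{-7b/8})$. Four or more occur with probability $o(R^{-3b})$.

Given the early bubbles, the capped field is $O^*(1)$ and has dependence range at most $3R^{1-\lambda}$. So $D$ is a sum of $O^*(R^{3\lambda})$ terms of size $O^*(R^{-3\lambda})$. These fall into a bounded number of classes of independent terms. By Hoeffding's inequality, $D=\bar D+o(1)$ except with negligible probability, where
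$$\bar D=\int d^3y\,K(\mathbf y)\,u(\eta^e_{R\mathbf y}).$$
Here $u(\tau)$ is the mean of $a^3/3m$ at the earliest of three times: $\tau$, the cap, and the first arrival of a bubble with $r\le R^{1-\lambda}$ or nucleated after $t=0$. The function $u$ is non-decreasing and is $O(|\tau|^{-3})$ as $\tau\to-\infty$. For $\tau\ge t_R$ it is a constant, which tends to $1/3$.

*Upper bound.* Suppose there are at most two early bubbles. Take a unit vector $\mathbf e$ orthogonal to their centres. Along $\mathbf e$, the function $u(\eta^e)$ is even and non-decreasing in $|\mathbf y\cdot\mathbf e|$, while $W$ is even and decreasing. Integration by parts gives
$$\mathbf e\cdot\bar D\,\mathbf e=\frac{2\chi^2}5\int d^3y\;\partial_{\mathbf e}W\,\partial_{\mathbf e}u\le0 .$$
By (N), there is no collapse.

With three early bubbles, it follows that removing any one of them must change $\bar D$ by at least $d_c/4$. That change is at most $C\int|K|$ over the ball of radius $(r_i+t_R)/R$ about $\mathbf y_i$. So each bubble has $r_i\ge cR$ and $|\mathbf x_i|\le r_i+CR$. The mean number of such bubbles is $O(R^{-b})$. Three occur with probability $O(R^{-3b})$.

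*Lower bound.* Take three disjoint bubbles of radius $\varrho R$ at $\sqrt5R\,\mathbf e_j$. Then $\bar D$ tends to $-\frac13\int K$ over the three rescaled balls. By symmetry this is $d(\varrho)\mathbf 1$, where $d(\varrho)$ is continuous and behaves as $c\varrho^3$ for small $\varrho$.

For small $\delta_c$, choose $\varrho$ with $d(\varrho)=2d_c$. Condition (S) then holds strictly on a fixed neighbourhood of these rescaled positions and radii. By (2.3), the early bubbles form such a triple with probability at least $cR^{-3b}$. ∎

## 5 Results

### 5.1 Role of $\beta/H$ and $\Gamma_\phi/H_*$

For large $b$, write $x_k=k/k_{\max}$. Then
$$\sigma\simeq20.2\,x_k^{3/2}b^{-5/2},\qquad \delta_c\simeq3x_k^{-2}(\Gamma_\phi/H_*)^{2/3}.$$
The theorems give the following picture.

| Regime | Collapse fraction |
|---|---|
| $\Gamma_\phi/H_*\ll b^{-15/4}$ | $\beta_{\rm PBH}\simeq1.9\times10^5\,x_k^{15/2}\,b^{-25/2}$ |
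| $\Gamma_\phi/H_*\ll b^{-24/7}$ | the same, times $Q(\frac{11}2,\frac12\nu_c^2)$ |
| $b^{-24/7}\ll\Gamma_\phi/H_*\ll1$ | $\ln\beta_{\rm PBH}\simeq-6.72\,b\,x_k^{-5/4}(\Gamma_\phi/H_*)^{1/6}$ |
| fixed $b$ and $\delta_c$, $\Gamma_\phi\to0$ | $\beta_{\rm PBH}\asymp(\Gamma_\phi/H_v)^{b}$ |

The last row describes PBHs whose mass is a fixed small fraction of the horizon mass at reheating. Three conclusions follow.

- **Sensitivity to reheating.** The fits of Refs. [6, 7] make $-\ln P(\delta)$ grow exponentially with $\delta$. Beyond the crossover it actually grows as $\delta^{1/4}$. Doubling $\Gamma_\phi$ there increases $|\ln\beta_{\rm PBH}|$ by only 12%.

- **Factorization.** An independent Gaussian tidal field with width of order $\sigma$ changes the abundance only by powers of $b$. Even with the exact $P(\delta)$, this ansatz would give the second exponent in (4.2) instead of the first. It therefore underestimates $|\ln\beta_{\rm PBH}|$ by a factor $3^{3/4}\approx2.3$. One early bubble suffices for an overdensity, but an isotropic one needs three.

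- **Peak variables.** Lemma 3 applies to any linearly independent derivatives of $W$, with the corresponding covariance. It thus covers the gradient and Hessian of $\delta$, and it justifies Gaussian peak variables [18] for typical peaks. The spectrum of $\delta$ is proportional to $k^4e^{-k^2R^2}$, so $\sigma_1^2/(\sigma_0\sigma_2)\to\sqrt{7/9}\approx0.88$. The narrow window of Ref. [7] gives a value close to one instead.

### 5.2 Role of $T_*$

We use the conversion to the present abundance given in Ref. [7]:
$$f_{\rm PBH}\approx3.1\times10^9\,\beta_{\rm PBH}\,\frac{T_*}{\rm GeV}\Big(\frac{\Gamma_\phi}{H_*}\Big)^{1/2}.$$
At $x_k=1$, Eq. (4.1) makes this proportional to $\nu_c^{3/4}Q(\frac{11}2,\frac12\nu_c^2)$. That function has a maximum of about $1.7$ near $\nu_c=2.4$, which lies in regime (i). Faster reheating interrupts the collapse, and slower reheating dilutes the PBHs. Maximizing over the reheating rate gives
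$$f_{\rm PBH}^{\max}\approx\frac{T_*}{10^8\,{\rm GeV}}\Big(\frac{44}{\beta/H}\Big)^{115/8}.\tag{5.1}$$
The window in which PBHs can be all of the dark matter has $T_*\lesssim10^8$ GeV [7]. For the scales $k\le k_{\max}$, it therefore requires $\beta/H\lesssim44$, whatever the reheating rate.

Eq. (5.1) evaluates an asymptotic formula at finite $b$, so this number is an estimate and not a bound. A factor of two in $\sigma$, from finite-$b$ effects or another window, would move it by about 30%.

## 6 Summary and Conclusion

We computed the PBH collapse fraction after a FOPT with delayed reheating from the nucleation process itself. The curvature perturbation is an explicit function of the local transition time. For large $\beta/H$, the Gaussian formula holds with its prefactor for thresholds well below $(\beta/H)^{3/14}$ standard deviations. Well above that, three early bubbles set the abundance, which is suppressed by only a single exponential of $\beta/H$. For slow transitions the same mechanism gives a power law at large masses.

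The results have the following limits.

- They do not give controlled numbers when $\beta/H\sim10$ and $k\sim k_{\max}$ simultaneously. There, Eqs. (2.1), (2.4) and (3.1) still define the joint distribution without any fit, but we have not evaluated it.
- We use spherical Lagrangian regions, as in Refs. [6, 11], rather than the ellipsoids of Refs. [7, 19]. We do not recompute the spin.
- The theorems concern the linear two-fluid model and the criterion (3.3). Wall stresses [5], a delayed onset of matter domination [20], and inhomogeneity or velocity dispersion during collapse [21] are not included.
- Theorem 2 needs exponential nucleation to start early enough for bubbles of radius of order $R$ to exist. It also applies linear theory inside those bubbles.

The three-bubble configuration of Lemma 4 provides definite initial data on which a nonlinear simulation could test the collapse criterion.
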